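\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\he}{\widehat\eta}

\begin{document}

\title{\bf\Large Semiparametric Bernstein--von Mises Theorem:\\ The Limits of Ignorable Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prior for the partially linear model is ignorable if it is chosen without reference to the treatment assignments. Particular ignorable priors are known to violate the semiparametric Bernstein--von Mises (BvM) theorem. We prove lower bounds that hold for all of them. First, a uniform BvM theorem forces the least favorable directions to lie close to a linear space of dimension $o(n)$. In sparse regression with $p$ covariates, a suitable ignorable prior therefore exists if and only if $p=o(n)$, even when only one covariate is active. Second, fast estimation of the nuisance function forces a large BvM remainder. For a class with metric entropy $\delta^{-\nu}$, the optimal nuisance rate $\rho_n$ is compatible with the BvM theorem if and only if $\nu<2$, and the remainder is at least of order $\sqrt n\rho_n^2$. For H\"older classes the bounds also hold at a generic fixed parameter, and no ignorable prior that adapts to every smoothness level has a polynomially small remainder. This answers questions on sharpness and adaptation left open by Yang, Cheng and Dunson.
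\end{abstract}

\section{Introduction}

In the partially linear model, an outcome $Y$ depends on a treatment $U$ and covariates $V$ through
\begin{equation}\label{eq:model}
Y_i=\theta U_i+\eta(V_i)+\epsilon_i,\qquad U_i=h(V_i)+\xi_i,\qquad i=1,\dots,n.
\end{equation}
The effect $\theta\in\R$ is of interest and $\eta$ is a nuisance function. The function $h=E[U\mid V=\cdot]$ is, up to sign, the least favorable direction. For a binary treatment it is the propensity score. Since $h$ factors out of the likelihood, a standard Bayesian analysis puts a prior on $(\theta,\eta)$ and ignores $h$. We call such a prior \emph{ignorable}. The semiparametric Bernstein--von Mises (BvM) theorem (Bickel and Kleijn, 2012; Castillo, 2012a) gives conditions under which the posterior of $\theta$ is close to a normal law with efficient center and variance.

Yang, Cheng and Dunson (2015) bounded the error of this approximation by $\sqrt n\rho_n^2$, up to logarithms, where $\rho_n$ is the rate for $\eta$. They concluded that a better nuisance rate gives better inference on $\theta$, while noting that the bound was not known to be sharp. For unknown smoothness, they obtained the same bound by recentering the prior with an estimate of $h$. Without recentering, their proof needed $h$ to be infinitely smooth, and their simulations suggested that such a condition is necessary.

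These observations are part of a larger question: \emph{must a Bayesian use the treatment mechanism, or is a good enough prior on the outcome model sufficient?} Bias has been exhibited for particular procedures by Rice (1986) and Hahn et al.\ (2018), and in other models by Castillo (2012b), Rivoirard and Rousseau (2012) and Castillo and Rousseau (2015); see also Linero (2024). Remedies that use the treatment mechanism include those of Ray and van der Vaart (2020), Walker (2023), Yiu et al.\ (2023) and Breunig, Liu and Yu (2025).

The closest general negative results are due to Robins and Ritov (1997) and Ritov et al.\ (2014). In their missing data and partially linear examples, the frequentist is told the propensity score, or where it is smooth, and the Bayesian cannot use this information. Ritov et al.\ (2014) also show, in white noise, that one prior cannot serve all bounded linear functionals. In our setting $h$ is unknown to everyone. The prior may depend on $n$ and on the function classes, and it may be supported anywhere.

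We give three answers for the model \eqref{eq:model}.
\begin{enumerate}
\item If any ignorable prior satisfies the BvM theorem uniformly over a class of functions $h$, then this class is close to a \emph{linear} space of dimension $o(n)$ (Theorem~\ref{thm:width}). This excludes sparse models with $p\gtrsim n$ covariates, and single index propensity scores with as few as $n^{0.01}$ covariates. Standard frequentist estimators succeed in both cases.
\item For an arbitrary function class, an upper bound on the nuisance error implies a \emph{lower} bound on the BvM remainder (Theorem~\ref{thm:lower}). At the optimal nuisance rate, this shows that $\sqrt n\rho_n^2$ cannot be improved. It also shows that no ignorable prior is adaptive to second order (Corollary~\ref{cor:adapt}).
\item The resulting threshold is exact. Below the Donsker entropy exponent, we construct an independent prior that is both rate optimal and efficient. At or above it, no ignorable prior has both properties (Theorem~\ref{thm:donsker}).
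\end{enumerate}
The main step is a converse to the BvM theorem: a normal posterior for $\theta$ produces an estimator of $\eta$ with a version of the plug-in property of Bickel and Ritov (2003).

Section~\ref{sec:pre} sets up the notation. Section~\ref{sec:main} states the lower bounds, Section~\ref{sec:prior} constructs priors, and Section~\ref{sec:ex} treats three examples. The Appendix contains the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Partially Linear Model}

We condition on $V_1,\dots,V_n$ and identify a function with its vector of values. Write $\ip f{f'}_n=n^{-1}\sum_if(V_i)f'(V_i)$, and let $\|\cdot\|_n$ be the associated norm. The $\epsilon_i$ are i.i.d.\ $N(0,1)$ and independent of the treatments. The true effect $\theta_0$ is fixed. The true pair $(\eta_0,h)$ ranges over a nonempty set $\cH_n\times\cG_n$, and each $h\in\cG_n$ comes with a law for $(\xi_i)$.

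\begin{assumption}\label{as:1}
There is a constant $B\ge2$ such that $\|\eta_0\|_n\le B$ and $\|h\|_n\le B$ on $\cH_n\times\cG_n$. The $\xi_i$ are independent and centered, with $\mathrm{Var}(\xi_i)\ge1/B$ and $Ee^{x\xi_i}\le e^{Bx^2}$ for all real $x$.
\end{assumption}

This assumption is in force throughout. It covers Gaussian treatments, and binary treatments with propensity scores bounded away from $0$ and $1$. For unrestricted $\eta$, the efficient score is $\xi_i\epsilon_i$ and the efficient information is $I_h=n^{-1}\sum_i\mathrm{Var}(\xi_i)$.

\subsection{Ignorable and Independent Priors}

An \emph{ignorable prior} is any probability measure $\Pi$ for $(\theta,\eta)$. It may depend on $n$, $(V_i)$, $\cH_n$ and $\cG_n$, but not on $(U,Y)$. It is updated by the likelihood of $Y$ given $U$. The same posterior results from any full Bayesian model in which the law of $U$ is a priori independent of $(\theta,\eta)$. The prior is \emph{independent} if, in addition, $\theta$ and $\eta$ are independent. Hierarchical Gaussian process, spike-and-slab, tree and neural network priors for $\eta$ are all allowed.

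We measure the posterior by
\begin{align*}
T_n&=\sup_A\Big|\Pi(\theta\in A\mid U,Y)-N\Big(\theta_0+\frac{\sum_i\xi_i\epsilon_i}{nI_h},\frac1{nI_h}\Big)(A)\Big|,\\
L_n&=\int\|\eta-\eta_0\|_n\,d\Pi(\eta\mid U,Y).
\end{align*}
A stochastic order holds \emph{uniformly} if it holds along every sequence of true parameters. The prior has the \emph{BvM property} if $T_n=o_P(1)$ uniformly. It has \emph{remainder} $r_n$ if $T_n=O_P(r_n)$ uniformly, and \emph{nuisance rate} $\rho_n$ if $L_n=O_P(\rho_n)$ uniformly. Remainders and nuisance rates always tend to zero and are at least $n^{-1/2}$. A prior has the BvM property exactly when it has some remainder.

We also use the regression model without a treatment,
\begin{equation}\label{eq:reg}
y=\eta_0+\epsilon\in\R^n.
\end{equation}
Constants $c,C>0$ do not depend on $n$ and may change from line to line.

\section{Main Results}\label{sec:main}

\subsection{A First Order Obstruction}

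Our first result makes no demand on the nuisance rate, and it applies even if $\cH_n$ is a single point.

\begin{theorem}\label{thm:width}
If some ignorable prior has the BvM property, then there are linear spaces $S_n$ with
\[
\dim S_n=o(n)\qquad\text{and}\qquad\sup_{h\in\cG_n}\inf_{f\in S_n}\|h-f\|_n\to0.
\]
\end{theorem}

A class can be easy to estimate and still be far from every such space. Sections~\ref{sec:sparse} and~\ref{sec:index} give examples.

\subsection{Second Order Lower Bound}

The next condition asks for a local packing of $\cG_n$ with a scaled copy inside $\cH_n$.

\medskip
(A1) There are $h_1,\dots,h_N\in\cG_n$, a function $\eta_*$ and numbers $\delta>0$, $\tau\ge0$, all depending on $n$, and a constant $A$, such that
\[
\delta\le\|h_i-h_j\|_n\le A\delta\ \ (i\ne j),\qquad \eta_*+\tau h_i\in\cH_n,\qquad \tau\delta=O(\rho_n),\qquad n\rho_n^2=o(\log N).
\]

\begin{theorem}\label{thm:lower}
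Under (A1), every ignorable prior with nuisance rate $\rho_n$ and remainder $r_n$ satisfies
\[
r_n\gtrsim\delta+\sqrt n\,\tau\delta^2.
\]
In particular, if the right side does not tend to zero, no ignorable prior with nuisance rate $\rho_n$ has the BvM property.
\end{theorem}

When $\cH_n=\cG_n$ one may take $\eta_*=0$ and $\tau=1$. A smaller $\rho_n$ permits a smaller packing, and hence a larger $\delta$. Thus the lower bound grows as the nuisance rate improves.

If the bound diverges, independent priors also lose the root-$n$ rate.

\begin{theorem}\label{thm:escape}
Assume (A1) and $\sqrt n\tau\delta^2\to\infty$. Take an independent prior under which $\theta$ has a fixed density that is continuous and positive at $\theta_0$. Suppose that the posterior mean of $\eta$ in model \eqref{eq:reg} has $\|\cdot\|_n$-error $O_P(\rho_n)$, uniformly over $\cH_n$. Then there are $c>0$ and true parameters such that, for large $n$ and with probability at least $c$,
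\[
\Pi\big(|\theta-\theta_0|\le c\tau\delta^2\mid U,Y\big)\le\exp(-cn\tau^2\delta^4).
\]
\end{theorem}

On this event, every credible interval of a fixed level either misses $\theta_0$ or has length at least $c\tau\delta^2\gg n^{-1/2}$.

\subsection{From the BvM Property to Plug-in Estimation}

Theorems~\ref{thm:width} and~\ref{thm:lower} rest on the following lemma.

\begin{lemma}\label{le:plug}
Suppose an ignorable prior has remainder $r_n$. Then there is a randomized estimator $\he$ in model \eqref{eq:reg} for which the following hold, uniformly over $\eta_0\in\cH_n$ and $h,\tilde h\in\cG_n$.
\begin{enumerate}
\item[(a)] $\|\he-\eta_0\|_n=O_P(r_n)$. If the prior has nuisance rate $\rho_n$, then also $\|\he-\eta_0\|_n=O_P(\rho_n)$.
\item[(b)] For each fixed $\kappa>0$, $\ \sqrt n\,|\ip{\tilde h-h}{y-\he}_n|\le\kappa\|\tilde h-h\|_n^2+O_P(r_n)$.
\end{enumerate}
\end{lemma}

By (b), the estimator reproduces the data along each direction $\tilde h-h$ without knowing which one matters. By (a), it cannot reproduce much of the noise. These requirements conflict when $\cG_n$ has many directions.

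\section{Semiparametric Prior}\label{sec:prior}

In both constructions, $\theta\sim N(0,1)$ independently of $\eta$, and the prior for $\eta$ is flat along a linear space $S$. Section~\ref{sec:proper} shows that a Gaussian of large variance can replace the flat part, so the priors can be taken to be proper.

\subsection{Linear Sieve Prior}

The first construction is the Bayesian form of the series estimator of Donald and Newey (1994).

\begin{lemma}\label{le:sieve}
Let $\dim S=k\ge1$. Suppose every $\eta_0\in\cH_n$ is within $d_1$ of $S$, and every $h\in\cG_n$ is within $d_2$ of $S$, in $\|\cdot\|_n$. If
\[
r_n=\sqrt{k/n}+d_1+d_2+\sqrt n\,d_1d_2\to0,
\]
then the flat prior on $S$ has remainder $r_n$ and nuisance rate $\sqrt{k/n}+d_1$.
\end{lemma}

In particular, the condition in Theorem~\ref{thm:width} is also sufficient when $\cH_n$ lies in a space of dimension $o(n)$.

\subsection{Chaining Prior}

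The second construction allows an arbitrary nuisance class. Let $P_S^\perp$ be the orthogonal projection onto $S^\perp$, and define
\[
w_k(\cG_n)=\inf_{\dim S\le k}E\sup_{h\in\cG_n}\sqrt n\,|\ip{P_S^\perp h}\epsilon_n|.
\]

\begin{theorem}\label{thm:upper}
Let $\mathcal D$ be a countable set of functions with weights $\Lambda$ satisfying $\sum_{f\in\mathcal D}e^{-\Lambda(f)}\le1$. Let $k=k_n\ge1$ satisfy $w_k(\cG_n)\to0$. There is an independent prior such that, for every $\rho_n\to0$,
\[
L_n=O_P(\rho_n),\qquad T_n=O_P\big(\rho_n+w_k(\cG_n)\big),
\]
uniformly over $h\in\cG_n$ and over all $\eta_0$ with
\begin{equation}\label{eq:resolve}
k+\inf_{f\in\mathcal D}\big\{\Lambda(f)+n\|f-\eta_0\|_n^2\big\}\le n\rho_n^2.
\end{equation}
\end{theorem}

The infimum in \eqref{eq:resolve} is an index of resolvability in the sense of Barron and Cover (1991). The prior does not depend on $\rho_n$, so it is adaptive. It is obtained by adding to an element of $\mathcal D$ a geometric number of steps along the links of a generic chain for $\cG_n$.

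\subsection{The Donsker Threshold}

Write $N(\delta,\cG_n)$ for the covering number in $\|\cdot\|_n$.

\begin{theorem}\label{thm:donsker}
Let $\nu>0$. Suppose that $\log N(\delta,\cG_n)\le C\delta^{-\nu}$ for all $\delta>0$, and $\log N(\delta,\cG_n)\ge c\delta^{-\nu}$ for $Cn^{-1/\nu}\le\delta\le c$. Let $\cH_n=\tau_n\cG_n$ with $n^{-1/2}\ll\tau_n\le1$, and put
\[
k_n=(n\tau_n^2)^{\nu/(2+\nu)},\qquad\rho_n=\sqrt{k_n/n}.
\]
An ignorable prior with nuisance rate $\rho_n$ and the BvM property exists if and only if $\nu<2$. Every remainder of such a prior satisfies $r_n\gtrsim k_n^{1/2-1/\nu}$.
\end{theorem}

Here $\rho_n$ is the minimax rate for $\cH_n$. For $\tau_n=1$ the lower bound equals $\sqrt n\rho_n^2$, and the condition $\nu<2$ reads $\rho_n=o(n^{-1/4})$. This familiar sufficient condition is therefore necessary for rate optimal ignorable priors, over every class with polynomial entropy. For small $\tau_n$, the rate $\rho_n$ is arbitrarily close to $n^{-1/2}$ and the threshold is unchanged. So these priors are not doubly robust: an easy nuisance function does not compensate for a complex $h$.

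\begin{remark}
For general classes with $\nu<2$, the upper bound $w_k$ need not match the lower bound on the remainder. Matching orders for H\"older classes are given below. All our results concern the constant effect model \eqref{eq:model} with Gaussian outcome errors of known variance.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{H\"older Classes}

Let the $\xi_i$ be standard normal and $V_i\in[0,1]^d$. Assume that each subcube of volume $x\ge C/n$ contains at least $cnx$ design points, as for a regular grid. Fix $\alpha,\beta>0$ and a nuisance rate $\rho_n\ge n^{-\alpha/(2\alpha+d)}$. Put
\[
r_n^*=(n\rho_n^2)^{-\beta/d}+\sqrt n\,(n\rho_n^2)^{-(\alpha+\beta)/d}.
\]

\begin{corollary}\label{cor:holder}
\begin{enumerate}
\item[(i)] Let $\cH_n$ and $\cG_n$ be the unit balls of $C^\alpha$ and $C^\beta$. Every ignorable prior with nuisance rate $\rho_n$ and remainder $r_n$ has $r_n\gtrsim r_n^*$. If $r_n^*\to0$, some independent prior has nuisance rate $\rho_n$ and remainder $r_n^*+\rho_n$.
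\item[(ii)] Let $n^{-1/2}\le\bar r_n\le1$ and $\bar r_n=o(r_n^*)$. For every sequence of ignorable priors, the set of fixed $(\eta_0,h)$ at which $L_n=O_P(\rho_n)$ and $T_n=o_P(\bar r_n)$ is meagre in $C^\alpha\times C^\beta$.
\end{enumerate}
\end{corollary}

For $\alpha=\beta>d/2$ and the minimax nuisance rate, the best remainder is exactly $n^{-(\alpha-d/2)/(2\alpha+d)}$. This is the order found by Yang, Cheng and Dunson (2015), without the logarithm. However, whenever $d/2<\beta<\alpha+d/2$, a slightly slower nuisance rate permits a strictly smaller remainder. In this range the interference between the two goals has the opposite sign to the one suggested by their upper bound.

For given $\beta$, call a prior \emph{adaptive} if, for every $\alpha>0$, it has nuisance rate $n^{-\alpha/(2\alpha+d)}$ times a power of $\log n$ over the unit balls of $C^\alpha$ and $C^\beta$. By \emph{generic} we mean outside a meagre subset of the product of these balls.

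\begin{corollary}\label{cor:adapt}
\begin{enumerate}
\item[(i)] If $\beta>d/2$, some adaptive independent prior has the BvM property for every $\alpha>0$.
\item[(ii)] If $\beta<d/2$, then for every adaptive ignorable prior and every $\alpha$, $T_n\ne o_P(1)$ at generic $(\eta_0,h)$.
\item[(iii)] For every $\beta$, every $\gamma>0$ and every adaptive ignorable prior, $T_n\ne O_P(n^{-\gamma})$ at generic $(\eta_0,h)$ once $\alpha$ is large enough.
\end{enumerate}
\end{corollary}

By (iii), no finite smoothness of $h$ can replace the infinite smoothness that Yang, Cheng and Dunson (2015) assumed for their adaptive independent prior, whichever ignorable prior is used.

\subsection{Sparse Regression}\label{sec:sparse}

Let $X$ be the $n\times p$ design matrix, and let $\cH_n=\cG_n$ consist of all $X\gamma$ such that $|\gamma|\le1$ and $\gamma$ has at most $s\ge1$ nonzero entries. Put $\lambda_n=\log(e+p/n)$. We assume $s\lambda_n=o(n)$ and the following.

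\medskip
(A2) For $s$-sparse $\gamma$, $|\gamma|/2\le\|X\gamma\|_n\le2|\gamma|$. Every submatrix of $X$ with at most $n$ columns has operator norm at most $C_0\sqrt{n\lambda_n}$.
\medskip

A standard Gaussian design satisfies (A2) with probability tending to one if $s\log(ep/s)=o(n)$.

\begin{corollary}\label{cor:sparse}
\begin{enumerate}
\item[(i)] An ignorable prior with the BvM property exists if and only if $p=o(n)$.
\item[(ii)] Let $p\ge n$ and $s\lambda_n\to\infty$. Take an independent prior with $\theta$-marginal as in Theorem~\ref{thm:escape}, whose posterior mean in model \eqref{eq:reg} is uniformly consistent in $\|\cdot\|_n$. Then the conclusion of Theorem~\ref{thm:escape} holds with $\sqrt{s\lambda_n/n}$ in place of $\tau\delta^2$.
\end{enumerate}
\end{corollary}

The threshold in (i) is that of ordinary least squares, even for $s=1$. In contrast, double selection has the efficient expansion for $p$ far larger than $n$ (Belloni, Chernozhukov and Hansen, 2014).

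\subsection{Single Index Propensity Score}\label{sec:index}

Let $\phi:\R\to[1/4,3/4]$ be a known nonconstant Lipschitz function. Let $U_i$ be Bernoulli with mean $\phi(a^TV_i)$, where $a$ ranges over the unit sphere of $\R^p$. The design is drawn i.i.d.\ from the standard normal law on $\R^p$.

\begin{corollary}\label{cor:index}
Let $p\ge n^\gamma$ for some $\gamma>0$. For each $\varepsilon>0$ there are sets of designs $\Omega_n$, of probability eventually at least $1-\varepsilon$, such that along every sequence of designs in $\Omega_n$ no ignorable prior has the BvM property.
\end{corollary}

For small $\gamma$ and $p\asymp n^\gamma$, this propensity score can be estimated at a nearly parametric rate. Double machine learning (Chernozhukov et al., 2018) then needs only a slow polynomial rate for $\eta$. The geometric reason for the failure is the one that limits kernel methods in Ghorbani et al.\ (2021).

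\bigskip
\centerline{\Large\bf APPENDIX}
\setcounter{subsection}{0}\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{A.\arabic{theorem}}
\medskip

From now on, $\ip\cdot\cdot$ and $|\cdot|$ are Euclidean, so that $|f|=\sqrt n\|f\|_n$. Put
\[
g=h/\sqrt n,\quad z=\xi/\sqrt n,\quad u=g+z,\quad t=\sqrt n(\theta-\theta_0),\quad y_0=\eta_0+\epsilon,\quad\Delta=\ip z\epsilon.
\]
The likelihood is proportional to $\exp(-|y_0-tu-\eta|^2/2)$, and the normal limit for $t$ is $N(\Delta/I_h,1/I_h)$. Assumption~\ref{as:1} gives $|z|^2=I_h+O_P(n^{-1/2})$. It also gives $\ip zv=O_P(|v|/\sqrt n)$ for any $v$ independent of $z$.

\subsection{Proof of Lemma~\ref{le:plug}}

Let $\Pi^t$ be the conditional prior of $\eta$ given $t$. Let $\pi$ be the density of the absolutely continuous part of the prior of $t$. Define
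\[
\ell(t,y)=\log\pi(t)+\log\int e^{-|y-\eta|^2/2}\,d\Pi^t(\eta).
\]
Let $\he(t,y)$ be the mean of the probability measure proportional to $e^{-|y-\eta|^2/2}d\Pi^t(\eta)$. Jensen's inequality gives
\begin{equation}\label{eq:convex}
\ell(t,y+v)\ge\ell(t,y)+\ip v{\he(t,y)-y}-|v|^2/2.
\end{equation}
Our estimator is $\he=\he(t,y)$, where $t\sim N(0,1)$ is independent of $y$. We argue along an arbitrary sequence $(\eta_0,h,\tilde h)$.

\medskip\noindent\underline{Step 1: an expansion along one line.}
The absolutely continuous part of the posterior of $t$ has a density $p(t)$ proportional to $\exp\ell(t,y_0-tu)$. Let $q$ be the density of $N(\Delta/I_h,1/I_h)$. Then $\int|p/q-1|\,q\le2T_n$.

Given the data, draw $t$ and $t+x$ independently from $q$, and put $y=y_0-tu$. By Markov's inequality, $\log(p/q)=O_P(r_n)$ at both points. Moreover,
\[
\log\frac{q(t+x)}{q(t)}=x(\Delta-I_ht)-\frac{I_hx^2}2,\qquad\ip z{y-\eta_0}=\Delta-I_ht+O_P(n^{-1/2}).
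\]
Therefore
\begin{equation}\label{eq:line}
\ell(t+x,y-xu)-\ell(t,y)=x\ip z{y-\eta_0}-I_hx^2/2+O_P(r_n).
\end{equation}
In particular, both terms on the left are finite with probability tending to one. Denote this law of $(u,t,x,y)$ by $P_n^*$.

\medskip\noindent\underline{Step 2: a change of measure.}
Under $Q_n$, let $u$, $(t,x)$ and $y$ be independent. Let $u$ keep its law, let $(t,x)$ have any fixed Lebesgue density $f$, and let $y$ follow \eqref{eq:reg}. The likelihood ratio of $P_n^*$ to $Q_n$ is
\[
\exp\big\{-t\ip u{y-\eta_0}-t^2|u|^2/2\big\}\,\frac{q(t)q(t+x)}{f(t,x)},
\]
where $q$ is formed with $\Delta=\ip z{y+tu-\eta_0}$. Its logarithm is $O_P(1)$ under $Q_n$. Hence $Q_n$ is contiguous to $P_n^*$, and \eqref{eq:line} holds under $Q_n$.

Contiguity is preserved if we add to $y$ a vector $v$ with $|v|=O_P(1)$, provided $y$ is independent of $(u,t,x,v)$. Indeed, conditionally on these variables, this is a Gaussian shift of size $|v|$.

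\medskip\noindent\underline{Step 3: out along one treatment vector and back along another.}
Let $u=g+z$ and $\tilde u=\tilde g+\tilde z$ be generated under $h$ and $\tilde h$. Let $t\sim N(0,1)$, let $x$ be uniform on $[\kappa,2\kappa]$, and let $y$ follow \eqref{eq:reg}. Take all five to be independent.

By Step 2, we may apply \eqref{eq:line} to $(u,t,x,y)$ and to $(\tilde u,t+x,-x,y-xu)$. Add the two expansions and use $\ip{\tilde z}u=O_P(n^{-1/2})$. This gives
\begin{equation}\label{eq:loop}
\ell\big(t,y+x(\tilde u-u)\big)-\ell(t,y)=-x\ip{\tilde z-z}{y-\eta_0}-(I_h+I_{\tilde h})x^2/2+O_P(r_n).
\end{equation}
The same holds with $-x$ in place of $x$. With $D=\tilde g-g$, we have
\[
|\tilde u-u|^2=|D|^2+I_h+I_{\tilde h}+O_P(n^{-1/2}).
\]
Compare \eqref{eq:loop} with \eqref{eq:convex}, for both signs, and divide by $x$. The information terms cancel, and we obtain
\begin{equation}\label{eq:key}
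\big|\ip D{\he-y}+\ip{\tilde z-z}{\he-\eta_0}\big|\le\kappa|D|^2+O_P(r_n).
\end{equation}

\medskip\noindent\underline{Step 4: conclusion.}
Take $\tilde h=h$ in \eqref{eq:key}. Then $\ip{\tilde z-z}{\he-\eta_0}=O_P(r_n)$. Given $(t,y)$, this variable has second moment at least $c\|\he-\eta_0\|_n^2$ and fourth moment at most $C\|\he-\eta_0\|_n^4$. By the Paley--Zygmund inequality, its absolute value is at least $c\|\he-\eta_0\|_n$ with conditional probability at least $c$. Thus $\|\he-\eta_0\|_n=O_P(r_n)$. For general $\tilde h$, the second inner product in \eqref{eq:key} is therefore $O_P(r_n)$, which proves (b).

Finally, suppose $L_n=O_P(\rho_n)$. The posterior mean of $\eta$ given $t$ is $\he(t,y_0-tu)$. By the inequalities of Jensen and Markov, its error is $O_P(\rho_n)$ when $t$ is drawn from the posterior. Since $T_n=o_P(1)$, the same holds under $P_n^*$. By Step 2 it holds under $Q_n$, which completes (a). \qed

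\subsection{Proof of Theorem~\ref{thm:width}}

Suppose the conclusion fails. Then there is $c_0>0$ such that, along a subsequence, no space of dimension at most $m=\lfloor c_0n\rfloor$ approximates $\cG_n$ within $c_0$. Choose $g_0,\dots,g_m\in\cG_n/\sqrt n$ successively, so that each $g_i$ with $i\ge1$ is at distance at least $c_0$ from the span of its predecessors. Fix $\eta_0\in\cH_n$ and put
\[
D_i=g_i-g_0,\qquad W_i=\ip{D_i}\epsilon,\qquad\widehat W_i=\ip{D_i}{\he-\eta_0},\qquad\kappa=c_0/48.
\]
Since the constant in Lemma~\ref{le:plug}(b) is arbitrary, $\max_iP(|W_i-\widehat W_i|>\kappa)\to0$. So, with probability tending to one, $|W_i-\widehat W_i|\le\kappa$ for all but $m/4$ indices.

By Lemma~\ref{le:plug}(a), with probability tending to one, $\widehat W$ belongs to
\[
K=\big\{(\ip{D_i}a)_{i\le m}:\ |a|^2\le nr_n\big\}.
\]
The Gaussian width of $K$ is at most $(nr_n\sum_i|D_i|^2)^{1/2}\le2B\sqrt{nr_nm}$. By Sudakov's inequality, $K$ is covered by $e^{o(n)}$ balls of radius $\kappa\sqrt m$. A point of such a ball differs from the center by more than $2\kappa$ in at most $m/4$ coordinates. Hence, with probability tending to one, some center $x$ satisfies $|W_i-x_i|\le3\kappa$ for at least $m/2$ indices.

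Given $W_1,\dots,W_{i-1}$, the variable $W_i$ is normal with standard deviation at least $c_0$. For a fixed $x$, the last event therefore has probability at most $2^m(3\kappa/c_0)^{m/2}=2^{-m}$. A union bound over the centers gives a contradiction. \qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:escape}}

\begin{lemma}\label{le:bias}
Assume (A1), and put $b_n=\delta+\sqrt n\tau\delta^2$. Let $\he$ be a randomized estimator in model \eqref{eq:reg} with $\|\he-\eta_0\|_n=O_P(\rho_n)$ uniformly. Then there are $c>0$, $\eta_0\in\cH_n$ and $h,\tilde h\in\cG_n$ such that, for large $n$ and $D=(\tilde h-h)/\sqrt n$,
\begin{equation}\label{eq:bias}
P\big(\ip D{y-\he}\ge|D|^2+cb_n\big)\ge c.
\end{equation}
\end{lemma}

\begin{proof}
We first find a distribution on the packing that has small variation in every single direction. Put $x_i=(h_i-h_1)/\sqrt n$ and $\omega=\log N/(2A^2\delta^2)$. For a probability vector $\mu$, let $H(\mu)$ be its entropy and let $\bar x_\mu=\sum_i\mu_ix_i$. Choose $\mu$ to maximize
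\[
\Phi(\mu)=H(\mu)+\omega|\bar x_\mu|^2.
\]
Comparison with the uniform distribution gives $H(\mu)\ge\frac12\log N$. Also, $H(\mu)\le\log2+(1-\max_i\mu_i)\log N$. Hence $\max_i\mu_i\le2/3$ for large $n$.

The squared norm lies above its tangent at $\bar x_\mu$. So $\mu$ also maximizes $\mu'\mapsto H(\mu')+2\omega\ip{\bar x_\mu}{\bar x_{\mu'}}$, which means that $\mu_i\propto\exp(2\omega\ip{\bar x_\mu}{x_i})$. It follows that, for every $\mu'$,
\[
\mathrm{KL}(\mu'\,\|\,\mu)=\Phi(\mu)-\Phi(\mu')+\omega|\bar x_{\mu'}-\bar x_\mu|^2\ge\omega|\bar x_{\mu'}-\bar x_\mu|^2.
\]
For $J\sim\mu$, the Gibbs variational formula now yields
\begin{equation}\label{eq:subg}
\log E\exp\ip a{x_J-\bar x_\mu}\le|a|^2/(4\omega),\qquad a\in\R^n.
\end{equation}

Draw $J,J'$ independently from $\mu$. Set $\eta_0=\eta_*+\tau h_J$, $\bar\eta=E\eta_0$ and $D=x_J-x_{J'}$. The quantity $\ip D{x_J-\bar x_\mu}$ and its version with $J,J'$ exchanged add up to $|D|^2$. Hence, with probability at least $1/6$, we have $J\ne J'$ and $\ip D{\eta_0-\bar\eta}\ge\sqrt n\tau\delta^2/2$. Given such a pair, the event $\ip D\epsilon\ge(1+2B)|D|$ has a fixed positive probability, and on it $\ip D\epsilon\ge\delta+|D|^2$. Thus
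\begin{equation}\label{eq:signal}
P\big(\ip D{y-\bar\eta}\ge|D|^2+b_n/2\big)\ge c.
\end{equation}

Let $a$ be a unit vector in the direction of $\he-\bar\eta$. The mutual information $\mathcal I$ between $(J,J')$ and $a$ is at most $E|\eta_0-\bar\eta|^2/2\le A^2n\tau^2\delta^2/2$. As in Russo and Zou (2016), the variational formula and \eqref{eq:subg} give, for every $x>0$,
\[
xE|\ip Da|\le\mathcal I+\log2+x^2/(2\omega).
\]
Optimizing over $x$ gives $E|\ip Da|\le Cb_n/\sqrt{\log N}$. By (A1), $|\he-\bar\eta|=O_P(\sqrt n\rho_n)=o_P(\sqrt{\log N})$. Therefore $\ip D{\he-\bar\eta}=o_P(b_n)$. Together with \eqref{eq:signal}, this proves \eqref{eq:bias} on average over $(J,J')$, and hence for some fixed pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{le:bias} to the estimator of Lemma~\ref{le:plug}. Part (b) of that lemma, with $\kappa=1$, is compatible with \eqref{eq:bias} only if $b_n=O(r_n)$.
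\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Let $\he$ be the posterior mean in model \eqref{eq:reg}, evaluated at $y_0$. Put
\[
F(t)=\log\int e^{-|y_0-tu-\eta|^2/2}\,d\Pi(\eta).
\]
Then $F'(0)=\ip u{y_0-\he}=\ip g{y_0-\he}+O_P(1)$. We use only \eqref{eq:bias} and $1\ll b_n\ll\sqrt n$. Under one of $h,\tilde h$, the event
\[
|F'(0)|\ge b:=cb_n,\qquad|u|^2\le K:=B^2+3B
\]
has probability bounded away from zero. We work on this event and put $R=b/K$.

As in \eqref{eq:convex}, $F(t+x)\ge F(t)+xF'(t)-Kx^2/2$. Consequently, whenever $|F'(t)|\ge b$, we have $F\ge F(t)+3bR/8$ on an interval of length $R/2$ within distance $R$ of $t$.

Let $t_1$ maximize $F$ on $[-R/8,R/8]$. If $|F'(t_1)|\ge b$, apply this fact at $t_1$. Otherwise $F(0)\ge F(t_1)-bR/8-bR/128$, and we apply it at $0$. In both cases $F\ge F(t_1)+bR/5$ on an interval of length $R/2$ inside $[-2R,2R]$. The prior density of $t$ is constant up to a factor $1+o(1)$ on $[-2R,2R]$. So the posterior mass of $[-R/8,R/8]$ is at most $\exp\{-b^2/(5K)\}$.
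\end{proof}

\subsection{Proper Priors and Proof of Lemma~\ref{le:sieve}}\label{sec:proper}

Below, a prime on a vector denotes its projection onto $S^\perp$. We compute with Lebesgue measure on $S$. To make the prior proper, multiply it by $\exp(-|P_S\eta|^2/R)$. As $R\uparrow\infty$, the integral of $1+|\eta|$ against the unnormalized posterior increases to a finite limit that is continuous in the data. By Dini's theorem, the convergence is uniform on compact sets. For fixed $n$ the data are uniformly tight. So $R=R_n$ can be chosen to change $T_n$ and $L_n$ by $O_P(1/n)$, uniformly.

In Lemma~\ref{le:sieve}, the posterior of $t$ is normal with precision $|u'|^2+1/n$ and mean
\[
\frac{\ip{u'}{y_0}-\theta_0/\sqrt n}{|u'|^2+1/n}.
\]
Since $E|P_Sz|^2\le Ck/n$, we have $|u'|^2=I_h+O_P(r_n)$ and
\[
\ip{u'}{y_0}-\Delta=\ip{g'}{\eta_0'}+\ip{g'}\epsilon+\ip z{\eta_0'}-\ip{P_Sz}\epsilon=O_P(r_n).
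\]
This gives the remainder. Given $t$, the posterior of $\eta$ is standard normal on $S$, centered at $P_S(y_0-tu)$. This gives the nuisance rate. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\noindent\underline{Construction.}
Choose $S$ so that the expectation defining $w_k$ is at most $w:=w_k(\cG_n)+1/n$. Let $\mathcal T$ consist of $0$ and all $g'$ with $h\in\cG_n$. The majorizing measure theorem (Talagrand, 2014, Theorem 2.4.1) provides sets $\mathcal T_l\subset\mathcal T$, with $\mathcal T_0=\{0\}$ and at most $2^{2^l}$ points in $\mathcal T_l$, such that
\[
\sup_{v\in\mathcal T}\sum_{l\ge0}2^{l/2}\,\mathrm{dist}(v,\mathcal T_l)\le Cw.
\]
For $l\ge1$ and each nonzero $v\in\mathcal T_l-\mathcal T_{l-1}$, introduce two \emph{atoms} $a=\pm2^{l/2}v/|v|$ of level $l$, with $\Lambda(a)=3\cdot2^l$. Then $\sum_ae^{-\Lambda(a)}\le1/2$. By telescoping along nearest points, each $g'$ has a representation
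\begin{equation}\label{eq:chain}
g'=\sum_{l\ge1}c_l2^{-l}a_l,\qquad c_l\ge0,\qquad\bar c:=\sum_lc_l\le Cw,
\end{equation}
where $a_l$ is an atom of level $l$ and zero terms are omitted.

A \emph{word} is a list $j=(f,a^1,\dots,a^m)$, with $m\ge0$, $f\in\mathcal D$ and atoms $a^i$. Put $f_j=f'+\sum_ia^i$ and $\Lambda_j=\Lambda(f)+\sum_i\Lambda(a^i)$. Then $\sum_je^{-\Lambda_j}\le2$. Let $\kappa=1/(32B^2)$ and $A_0=2+1/\kappa$. The prior draws a word with probability proportional to $e^{-A_0\Lambda_j}$, sets $\eta'=f_j$, and is flat along $S$.

\medskip\noindent\underline{Stability along $\cG_n$.}
Put $m(y)=\sum_j\exp(-A_0\Lambda_j-|y'-f_j|^2/2)$. Let $E_*$ be expectation over $j$, with weights proportional to the terms of $m(y_0)$. For $v\in S^\perp$, consider the convex function
\[
\Psi(v)=\log E_*e^{\ip v{y_0-f_j}}=\log\frac{m(y_0-v)}{m(y_0)}+\frac{|v|^2}2.
\]
Appending an atom $a$ to a word is injective, so $m(y-a)\le e^{A_0\Lambda(a)}m(y)$ for every $y$. By iteration, $\Psi(xa)\le C2^lx^2$ for integers $x$ and atoms of level $l$. Convexity gives $\Psi(xa)\le C2^l(|x|+x^2)$ for real $x$. With \eqref{eq:chain}, we obtain the deterministic bound
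\begin{equation}\label{eq:stable}
\Psi(tg')\le\sum_l\frac{c_l}{\bar c}\Psi(t\bar c2^{-l}a_l)\le C(w|t|+w^2t^2).
\end{equation}

\medskip\noindent\underline{Tail bounds.}
Write $e_j=f_j-\eta_0'$, $K=n\rho_n^2$ and $r=\rho_n+w$. Let $\pi_n$ be the prior density of $t$ divided by its value at zero. The posterior of $(t,j)$ has density proportional to
\[
q(t,j)=\pi_n(t)\exp\big\{-A_0\Lambda_j+\ip{tu'+e_j}\epsilon-|tu'+e_j|^2/2\big\}.
\]
Let $\mathcal E_1$ be the event that $|\ip{e_j}\epsilon|^2\le2(\Lambda_j+M)|e_j|^2$ for all $j$. It depends only on $\epsilon$. Let $\mathcal E\subset\mathcal E_1$ be the event that, in addition,
\begin{gather*}
n|\ip{e_j}z|^2\le4B(\Lambda_j+M)|e_j|^2\ \text{ for all }j,\qquad|\epsilon|^2\le2n,\\
|\Delta|+|\ip{u'}\epsilon|\le M,\qquad|\ip{z'}\epsilon-\Delta|+\big||u'|^2-I_h\big|\le Mr.
\end{gather*}
A union bound and Markov's inequality show that $\liminf_nP(\mathcal E)\to1$ as $M\to\infty$, uniformly. From here on, constants may depend on $M$.

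Put $Z_0=\sum_jq(0,j)$. On $\mathcal E_1$, condition \eqref{eq:resolve} gives $Z_0\ge e^{-CK}$, while $q(0,j)\le C\exp(-\Lambda_j-|e_j|^2/4)$. Hence
\begin{equation}\label{eq:moment}
E_*e^{|e_j|^2/4}\le e^{CK}.
\end{equation}
On $\mathcal E$, if $\Lambda_j\le\kappa n$ and $n$ is large, then $|\ip{u'}{e_j}|\le|u'||e_j|/2$, because $|g'|\le Cw\to0$. Thus $|tu'+e_j|^2\ge(t^2|u'|^2+|e_j|^2)/2$. If instead $\Lambda_j>\kappa n$, then $|\epsilon|^2/2\le\Lambda_j/\kappa$. These two cases give
\begin{equation}\label{eq:tails}
q(t,j)\le
\begin{cases}
C\exp\{-\Lambda_j-c(t^2+|e_j|^2)\},&\Lambda_j\le\kappa n,\\
\pi_n(t)\exp\{-\Lambda_j-\kappa n-|\epsilon'-tu'-e_j|^2/2\},&\Lambda_j>\kappa n.
\end{cases}
\end{equation}

\medskip\noindent\underline{Normal approximation.}
With $X_j=\ip{g'}{y_0-f_j}-\ip z{e_j}$, we have
\begin{equation}\label{eq:marg}
Z_0^{-1}\sum_jq(t,j)=\pi_n(t)\exp\big\{t\ip{z'}\epsilon-t^2|u'|^2/2\big\}\;E_*e^{tX_j}.
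\end{equation}
Fix $\epsilon\in\mathcal E_1$. The weights defining $E_*$ do not involve $z$. Let $\bar E$ denote expectation over both $j$ and $z$. For a small $c_1>0$ and $|t|\le2c_1\sqrt n$, Assumption~\ref{as:1}, Jensen's inequality and \eqref{eq:moment} give
\[
\bar Ee^{-2t\ip z{e_j}}\le E_*e^{4Bt^2|e_j|^2/n}\le e^{C\rho_n^2t^2}.
\]
By \eqref{eq:stable} and the Cauchy--Schwarz inequality, $\bar Ee^{tX_j}\le Ce^{Cr^2t^2}$ in this range. Taking $t=\pm c_1/r$ shows that $\bar EX_j^2\le Cr^2$. Since $|e^x-1|\le|x|(1+e^x)$, it follows that
\[
\bar E|e^{tX_j}-1|\le Cr|t|e^{Cr^2t^2},\qquad|t|\le c_1\sqrt n.
\]

On $\mathcal E$, the factor preceding $E_*$ in \eqref{eq:marg} is at most $Ce^{-t^2/(4B)}$. It is also within $Cr$ of $\exp(t\Delta-I_ht^2/2)$ in $L^1(\R)$. By \eqref{eq:tails} and $K=o(n)$, the integral of \eqref{eq:marg} over $|t|>c_1\sqrt n$ is $O(e^{-cn})$. Therefore
\[
E\Big[1_{\mathcal E}\int\Big|Z_0^{-1}\sum_jq(t,j)-e^{t\Delta-I_ht^2/2}\Big|\,dt\Big]\le Cr.
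\]
Normalizing gives $T_n=O_P(r)$.

The last display also shows that, on $\mathcal E$ and outside an event of vanishing probability, $q$ has total mass at least $cZ_0\ge e^{-CK}$. Then \eqref{eq:tails} bounds the posterior expectation of $|t|+|e_j|$ by $C\sqrt K$. For its second case, use $|e_j|\le|\epsilon'-tu'-e_j|+|\epsilon|+|t||u'|$. Given $(t,j)$, the vector $P_S\eta$ is standard normal on $S$, centered at $P_S(y_0-tu)$. Since $\dim S\le K$, we conclude that $L_n=O_P(\rho_n)$. \qed

\subsection{Proof of Theorem~\ref{thm:donsker}}

Let $M_n\to\infty$ with $M_nk_n=o(n)$, and put $\delta=(M_nk_n)^{-1/\nu}$. There is a $\delta$-separated subset of $\cG_n$ with at least $\exp(c\delta^{-\nu})$ points. For a large constant $A$, the class is covered by $\exp(c\delta^{-\nu}/2)$ balls of radius $A\delta/2$. One of them contains $N$ of the points, where $\log N\ge cM_nk_n/2$.

Since $\tau_n\delta\le\tau_nk_n^{-1/\nu}=\rho_n$, condition (A1) holds with $\tau=\tau_n$. Theorem~\ref{thm:lower} gives $r_n\gtrsim k_n^{1/2-1/\nu}M_n^{-2/\nu}$. As $M_n$ may diverge arbitrarily slowly, $r_n\gtrsim k_n^{1/2-1/\nu}$. For $\nu\ge2$ this contradicts $r_n\to0$.

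Now let $\nu<2$ and $k\to\infty$. Take $S$ to be the span of a $\delta_k$-net of $\cG_n$ with at most $k$ points, where $\delta_k\to0$. The projected class has radius at most $\delta_k$, and its covering numbers are no larger than those of $\cG_n$. Dudley's inequality gives
\begin{equation}\label{eq:dudley}
w_k(\cG_n)\le C\int_0^{\delta_k}x^{-\nu/2}\,dx\to0.
\end{equation}
Apply Theorem~\ref{thm:upper} with $k=k_n$, with $\mathcal D$ a minimal $\rho_n$-net of $\cH_n$, and with $\Lambda\equiv\log|\mathcal D|\le Ck_n$. \qed

\subsection{Proofs of Corollaries~\ref{cor:holder} and~\ref{cor:adapt}}

Let $n\rho_n^2\ll m\ll n$, with $m$ a $d$th power. Take $m$ disjointly supported translates of a rescaled smooth bump, each with values in $[0,1]$ and equal to one on a cube of volume of order $1/m$. The Varshamov--Gilbert lemma gives $N\ge e^{cm}$ sums $f_i$ of these bumps, with pairwise $\|\cdot\|_n$-distances in $[c,1]$. For each $\gamma>0$, their $C^\gamma$ norms are $O(m^{\gamma/d})$.

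A product of balls with center $(\eta^\circ,h^\circ)$ and radius $\varrho\le1$ contains the functions
\[
\eta^\circ+c\varrho m^{-\alpha/d}f_i,\qquad h^\circ+c\varrho m^{-\beta/d}f_i.
\]
So (A1) holds on it with $\delta\asymp\varrho m^{-\beta/d}$ and $\tau=m^{(\beta-\alpha)/d}$. The center and radius may depend on $n$, provided the center stays bounded. By Theorem~\ref{thm:lower}, any remainder over such balls satisfies
\begin{equation}\label{eq:ball}
r_n\gtrsim\varrho^2\big(m^{-\beta/d}+\sqrt n\,m^{-(\alpha+\beta)/d}\big).
\end{equation}
Letting $m/(n\rho_n^2)$ diverge slowly gives the lower bound in Corollary~\ref{cor:holder}(i). The upper bound is Lemma~\ref{le:sieve}, applied to piecewise polynomials of dimension $k\asymp n\rho_n^2$. For these, $d_1\lesssim k^{-\alpha/d}$ and $d_2\lesssim k^{-\beta/d}$.

For part (ii), let $M_n\to\infty$ so slowly that $m\asymp M_n^3n\rho_n^2$ is $o(n)$ and the bracket in \eqref{eq:ball} is of larger order than $\bar r_n$. Define
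\[
e_n(\eta_0,h)=E\min\big\{1,\ T_n/\bar r_n+L_n/(M_n\rho_n)\big\}.
\]
For fixed data, the integrand and the density of the data are continuous in $(\eta_0,h)$. So $e_n$ is lower semicontinuous by Fatou's lemma. It tends to zero on the set in question.

Suppose that set is not meagre. Then its intersection with some closed ball $\mathcal B$ is not meagre. For each integer $j$, this intersection is covered by the closed sets
\[
\{x\in\mathcal B:\ e_n(x)\le1/j\text{ for all }n\ge n_0\},\qquad n_0=1,2,\dots.
\]
One of them contains a product of balls, of some radius $\varrho_j$. Let $j=j(n)\to\infty$ slowly. Uniformly over the resulting balls, $T_n=o_P(\bar r_n)$ and $L_n=O_P(M_n\rho_n)$. Then \eqref{eq:ball}, applied with nuisance rate $M_n\rho_n$, is contradicted if $j(n)$ grows slowly enough. This proves Corollary~\ref{cor:holder}.

For an adaptive prior, $r_n^*$ is at least $n^{(d/2-\beta)/(2\alpha+d)}$ divided by a power of $\log n$. Parts (ii) and (iii) of Corollary~\ref{cor:adapt} follow by taking $\bar r_n=1$ and $\bar r_n=n^{-\min(\gamma,1)/2}$, respectively.

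For part (i), the unit ball of $C^\beta$ has entropy $O(\delta^{-d/\beta})$, so \eqref{eq:dudley} applies with $k=\log n$. Let $\mathcal D$ consist of piecewise polynomials of all degrees on all regular partitions, with coefficients in $n^{-1}\mathbb Z\cap[-n,n]$. For a fixed degree and $m$ cells, the weights can be chosen as $\Lambda=O(m\log n)$. Theorem~\ref{thm:upper} gives the nuisance rate $(n/\log n)^{-\alpha/(2\alpha+d)}$ and the BvM property, for every $\alpha$. \qed

\subsection{Proof of Corollary~\ref{cor:sparse}}

If $p=o(n)$, apply Lemma~\ref{le:sieve} to the column space of $X$. Otherwise, pass to a subsequence with $p\ge cn$. We show that every uniformly consistent estimator $\he$ satisfies \eqref{eq:bias} with $b_n=\sqrt{s\lambda_n}$. Part (i) then follows from Lemma~\ref{le:plug}, and part (ii) from the proof of Theorem~\ref{thm:escape}.

Sample column indices $J_1,\dots,J_s$ uniformly without replacement. Put
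\[
h=0,\qquad\tilde h=s^{-1/2}\sum_iX_{J_i},\qquad\eta_0=\tfrac12\sqrt{\lambda_n/n}\,\sum_iX_{J_i}.
\]
By (A2), $1/2\le|D|\le2$ and $\ip D{\eta_0}\ge b_n/8$. Hence $\ip Dy\ge|D|^2+b_n/8$ with probability at least $c$. Also $|\he|=o_P(\sqrt n)$. Let $a$ be a unit vector in the direction of $\he$. It suffices to prove
\begin{equation}\label{eq:column}
E|\ip{X_{J_1}}a|\le C\sqrt{\lambda_n},
\end{equation}
because then $E|\ip Da|\le Cb_n/\sqrt n$, and so $\ip D\he=o_P(b_n)$.

Let $x_l=|\ip{X_l}a|$ if this exceeds $C_0\sqrt{\lambda_n}$, and $x_l=0$ otherwise. By (A2), fewer than $n$ of the $x_l$ are nonzero. By (A2) again, $\sum_lx_l^2\le C_0^2n\lambda_n$.

Let $P^-$ be the joint law obtained by deleting the first summand from the mean of $y$. That summand has squared norm at most $\lambda_n$, so $E^-(dP/dP^-)^2\le e^{\lambda_n}$. Under $P^-$, given $a$ and $J_2,\dots,J_s$, the index $J_1$ is uniform on at least $p/2$ values. By the Cauchy--Schwarz inequality,
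\[
Ex_{J_1}\le\big\{(e+p/n)\cdot2C_0^2n\lambda_n/p\big\}^{1/2}\le C\sqrt{\lambda_n}.
\]
This proves \eqref{eq:column}. \qed

\subsection{Proof of Corollary~\ref{cor:index}}

Since $\phi$ is not a polynomial, there is a normalized Hermite polynomial $\psi$, of degree $q\ge3/\gamma$, whose coefficient $c_q$ in the expansion of $\phi$ is nonzero. For large $n$ there are unit vectors $a_1,\dots,a_n\in\R^p$ with $|a_j^Ta_l|\le p^{-1/3}$ for $j\ne l$; a random choice works.

Let $G$ and $H$ be the $n\times n$ matrices with entries $G_{ij}=\phi(a_j^TV_i)/\sqrt n$ and $H_{ij}=\psi(a_j^TV_i)/\sqrt n$. Put $M=G^TH$. Then $EM_{jl}=c_q(a_j^Ta_l)^q$, which is at most $1/n$ in absolute value for $j\ne l$. Also $\mathrm{Var}(M_{jl})\le1/n$ and $E\|H\|_F^2=n$, where $\|\cdot\|_F$ is the Frobenius norm. By Markov's inequality, there is a constant $C$, depending on $\varepsilon$, such that
\[
\Omega_n=\big\{|\mathrm{tr}\,M|\ge|c_q|n/2,\quad\|M\|_F+\|H\|_F\le C\sqrt n\big\}
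\]
eventually has probability at least $1-\varepsilon$.

On $\Omega_n$, suppose every column of $G$ lies within Euclidean distance $\delta$ of a space $S$ of dimension $k$. Let $Q$ be the orthogonal projection onto the range of $G^TP_S$. It has rank at most $k$, and
\[
|\mathrm{tr}\,M|\le|\mathrm{tr}(QM)|+\big|\mathrm{tr}\{(\mathrm{Id}-Q)G^TP_S^\perp H\}\big|\le C\sqrt{kn}+C\delta n.
\]
Hence $\sqrt{k/n}+\delta\ge c$. Theorem~\ref{thm:width} now excludes the BvM property. \qed

\end{document}
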